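\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}

\begin{document}

\title{A converse to the Nevo--Zimmer intermediate factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group over local fields, $P$ a minimal parabolic subgroup and $X$ an ergodic $G$-space with an invariant probability measure. We prove that all intermediate factors of $X\times G/P\to X$ have the form $X\times G/Q$ if and only if $G$ acts on no non-trivial factor of $X$ through a group of rank one.

The main step is to construct infinitely many intermediate factors over every non-trivial ergodic probability measure preserving action of a rank one group.
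\end{abstract}

\maketitle

\section{Introduction}

Let $G=G_1\times\dots\times G_l$. Each $G_i$ is either a connected non-compact simple Lie group with finite center, or the group of $k_i$-points of a connected, simply-connected, almost $k_i$-simple, $k_i$-isotropic group over a non-Archimedean local field $k_i$. The fields may differ and may have any characteristic. Let $P=\prod P_i$ be a minimal parabolic subgroup.

\subsection{The intermediate factor theorem}

Let $(X,\lambda)$ be an ergodic $G$-space with an invariant probability measure. An \emph{intermediate factor} is a $G$-space $Y$ with $G$-maps
\[ X\times G/P\to Y\to X \]
that compose to the projection. We identify it with the corresponding invariant von Neumann subalgebra of $L^\infty(X\times G/P)$. It is \emph{standard} if it equals $X\times G/Q$ for a parabolic subgroup $Q\supset P$. Let $X_i$ be the space of ergodic components of $\prod_{j\ne i}G_j$ in $X$.

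\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Every intermediate factor is standard.
\item There are only finitely many intermediate factors.
\item $X_i$ is a single point whenever $G_i$ has rank one.
\end{enumerate}
\end{thm}

For irreducible actions of groups of rank at least two, statement (1) is the intermediate factor theorem. It is due to Zimmer and Nevo--Zimmer \cite{Zi,NZ} for Lie groups, and to Levit \cite[Theorem 1.1]{Le} over an arbitrary local field. Theorem \ref{thm:main} replaces both irreducibility and the rank assumption by a necessary and sufficient condition.

Intermediate factors for products of groups were studied by Bader and Shalom \cite{BS}, and Creutz \cite{Cr} removed irreducibility from their splitting theorem. The implication $(3)\Rightarrow(1)$ follows by combining \cite{Cr} with \cite{NZ,Le}. Our contribution is the converse.

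\subsection{Groups of rank one}

The converse comes down to the following result.

\begin{thm}\label{thm:rankone}
Assume that $G$ has rank one and that $X$ is not a single point. Then there are intermediate factors $Y_n$, each different from $X$ and from $X\times G/P$, such that the orthogonal projections of $L^2(X\times G/P)$ onto $L^2(Y_n)$ converge strongly to the identity. In particular there are infinitely many intermediate factors.
\end{thm}

When $X=G/\Gamma$ for a lattice $\Gamma$, intermediate factors correspond to $\Gamma$-quotients of $G/P$. Non-standard examples of this kind are well known. They come from infinite normal subgroups of $\Gamma$ with non-amenable quotient; see \cite[Chapter IV]{Ma}. Other quotients of Poisson boundaries are obtained from linear representations by Dodds and Furman \cite{DF}. A general action $X$ comes with no such homomorphisms. Theorem \ref{thm:rankone} needs none, and applies for instance to the Poisson point process on the Kazhdan group $\mathrm{Sp}(n,1)$, $n\geq2$.

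\subsection*{Proof strategy}

We use $X$ to place a sparse random family of walls in the symmetric space or tree of $G$. Each wall carries an isometry that exchanges two small subsets of the boundary $B=G/P$. Performing this exchange whenever the wall is crossed defines a new action of $G$ on $X\times B$. The construction, given in Section \ref{sec:walls}, is reminiscent of Thurston's bending.

The main lemma says that the random walk contracts a fractional Sobolev seminorm for the new action. Such norms are a familiar tool for discontinuous expanding maps; see for example \cite{Th}. The contraction yields an equivariant map from the usual action to the new one. We then show that the new action has a strictly smaller Lyapunov exponent. A version of Ledrappier's inequality between entropy, dimension and exponent \cite{Led} implies that the map is not injective.

Theorem \ref{thm:rankone} is proved in Section \ref{sec:rankone} and Theorem \ref{thm:main} in Section \ref{sec:products}. Section \ref{sec:stab} supplies a fact about stabilizers in arbitrary characteristic.

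\section{Rank one groups and their actions}

In Sections 2--4 and 6 the group $G$ has rank one and $X$ is not a point. The quotient of $X$ by the finite center is not a point either, since $G$ has no proper closed subgroup of finite index. Intermediate factors pull back from this quotient. We therefore divide both $G$ and $X$ by the center, so that $G$ is simple.

\subsection{The boundary}

Let $H$ be the symmetric space of $G$, with maximal sectional curvature $-1$, or its Bruhat--Tits tree, with edges of length one. Then $B=\partial H=G/P$. Let $H_0=H$ in the first case, and let $H_0$ be one $G$-orbit of vertices in the second. For $w\in H$ and $p,q\in H\cup B$ put
\[ \vr_w(p,q)=e^{-(p|q)_w}\le1, \]
where $(p|q)_w$ is the Gromov product. As $H$ is CAT$(-1)$, this function is continuous and satisfies the triangle inequality on $H\cup B$ \cite{NS}. It is a metric on $B$. Recall that $(p|q)_w$ differs from $d(w,[p,q])$ by a bounded amount.

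Let $\beta_\xi(z,w)=\lim_{p\to\xi}(d(z,p)-d(w,p))$. For $\xi,\eta\in B$ the definitions give
\begin{gather}
\vr_z(p,w)\vr_w(p,z)=e^{-d(z,w)},\qquad e^{\beta_\xi(z,w)}=\frac{e^{-d(z,w)}}{\vr_z(\xi,w)^2},\label{eq:bus}\\
\vr_w(\xi,\eta)=e^{(\beta_\xi(z,w)+\beta_\eta(z,w))/2}\vr_z(\xi,\eta)=\frac{e^{-d(z,w)}\vr_z(\xi,\eta)}{\vr_z(\xi,w)\vr_z(\eta,w)}.\label{eq:conf}
\end{gather}

The stabilizer of $w\in H_0$ is transitive on $B$. Let $\nu_w$ be its invariant probability measure. There is $\delta>0$ such that $d\nu_w/d\nu_z(\xi)=e^{\delta\beta_\xi(z,w)}$, and such that a $\vr_w$-ball of radius $r\le1$ has $\nu_w$-measure comparable to $r^\delta$. By \eqref{eq:bus} there is therefore a constant $C$ with
\begin{equation}\label{eq:hit}
\nu_q\{\xi:\vr_p(\xi,q)\le Ce^{-d(p,q)}\}\ge\tfrac12\qquad(p\in H,\ q\in H_0).
\end{equation}

\subsection{Stabilizers and cross-sections}

\begin{prop}\label{prop:discrete}
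Almost every point of $X$ has a discrete stabilizer.
\end{prop}

For Lie groups this is the Borel density theorem for invariant random subgroups \cite{ABB}. The non-Archimedean case is proved in Section \ref{sec:stab}.

By \cite{Ke} there are a Borel set $\Sigma\subset X$ meeting every orbit and an identity neighborhood $V\subset G$ such that $Vx\cap\Sigma=\{x\}$ for all $x\in\Sigma$. Put $\Pi^0_x=\{g:g^{-1}x\in\Sigma\}$. Then $\Pi^0_{gx}=g\Pi^0_x$, and $\Pi_x^0$ is locally finite whenever the stabilizer of $x$ is discrete.

A non-trivial element of $G$ fixes only a null subset of $B$, because its fixed points lie in a proper subvariety. By Fubini's theorem we can fix $\xi^+,\xi^-\in B$ such that, for almost every $x$,
\begin{equation}\label{eq:generic}
\text{the points $g\xi^+,\ g\xi^-$ with $g\in\Pi^0_x$ are all distinct.}
\end{equation}
Fix $o\in H_0$ on the geodesic between $\xi^-$ and $\xi^+$. Fix also an isometric involution $\varphi$ of $H$ that fixes $o$ and exchanges $\xi^+$ with $\xi^-$. It need not belong to $G$. We discard invariant null subsets of $X$ without further comment.

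\subsection{Cubes and a seminorm}

Christ's theorem \cite[Theorem 11]{Ch}, applied to $(B,\vr_o,\nu_o)$, gives constants $\omega,a\in(0,1)$ and, for each $k$, a finite family of disjoint open \emph{cubes} of generation $k$ whose union has full measure. These families are nested. A cube $Q$ of generation $k$ has diameter at most $C\ell(Q)$ and contains a ball of radius $\ell(Q)/C$, where $\ell(Q)=\omega^k$. Moreover
\begin{equation}\label{eq:thin}
\nu_o\{\xi\in Q:\dist(\xi,Q^c)\le t\ell(Q)\}\le Ct^a\nu_o(Q)\qquad(t>0).
\end{equation}

Fix $0<s<\min(a,\delta)$ and put $\alpha=\delta-s$. For a bounded real Borel function $f$ on $B$, a Borel set $A\subset B$ and $w\in H_0$ define
\[ [f]_{w,A}=\iint_{A\times A}\frac{|f(\xi)-f(\eta)|}{\vr_w(\xi,\eta)^{\delta+s}}\,d\nu_w(\xi)\,d\nu_w(\eta),\qquad [f]_w=[f]_{w,B}. \]
Changing the base point from $z$ to $w$ multiplies the measure $\vr^{-\delta-s}\,\nu\times\nu$ by
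\begin{equation}\label{eq:kernel}
e^{\alpha(\beta_\xi(z,w)+\beta_\eta(z,w))/2}.
\end{equation}

From now on $C$ denotes constants that depend only on the data fixed so far. Any further dependence is shown by a subscript.

\subsection{Random walks}

Let $\mu_0$ be normalized Haar measure on $\{g:d(o,go)\le2\}$. Let $\mu=\mu_0^{*T/2}$, where the even integer $T\ge2$ will be chosen later. Independent elements $g_n$ of law $\mu$ define a Markov chain $w_n=g_1\cdots g_no$ on $H_0$, which can also be started at any other point. Denote its Markov operator by $\mathsf P$. One step from $w$ stays in the closed ball $D(w)\subset H$ of radius $T$.

The walk converges to a point $w_\infty\in B$ of law $\nu_{w_0}$, and $B$ is its Poisson boundary \cite{Fu,BS}. Thus a shift-invariant function of the path agrees almost surely with a function of $w_\infty$ that does not depend on the starting point.

The law of $\beta_\eta(w_0,w_1)$ does not depend on $\eta\in B$, and $\E e^{\delta\beta_\eta(w_0,w_1)}=1$. By Jensen's inequality
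\[ \chi_0:=-\E\beta_\eta(w_0,w_1)>0,\qquad \kappa:=\E e^{\alpha\beta_\eta(w_0,w_1)}<1. \]
Since $\kappa$ is multiplicative under convolution, $\kappa\to0$ as $T\to\infty$.

\section{Walls and the twisted action}\label{sec:walls}

\subsection{Construction of the walls}

Let $0<r_0\le\eps<1/100$ and $L>2T$. We will select a subset $\Pi_x\subset\Pi_x^0$, whose elements we call \emph{marks}. We write $z$ both for a mark $g$ and for its center $go$. A mark has \emph{poles} $\xi_z^\pm=g\xi^\pm$ and an involution $\varphi_z=g\varphi g^{-1}$. Note that $\vr_z(\xi_z^+,\xi_z^-)=1$. Put
\[ b_z(p)=\vr_z(p,\xi_z^-)-\vr_z(p,\xi_z^+)\qquad(p\in H\cup B). \]
Let $N_z^\pm\subset B$ be the closed $\vr_z$-ball of radius $r_0$ about $\xi_z^\pm$, and let $N_z=N_z^+\cup N_z^-$. Distinct marks $z,z'$ are \emph{adjacent} if $N_z\cap N_{z'}\ne\emptyset$.

\begin{lem}\label{lem:walls}
Given $\eps$ and $L$, for every sufficiently small $r_0$ there are non-empty sets $\Pi_x\subset\Pi^0_x$ and partitions $H=H_z^+\sqcup H_z^-$ into two \emph{sides}, for $z\in\Pi_x$, with the following properties. They are Borel and equivariant in $x$, and:
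\begin{enumerate}
\item[(W1)] $\pm b_z\ge-\eps$ on $H_z^\pm$.
\item[(W2)] A side of $z$ that contains $q$ contains the segment $(z,q]$.
\item[(W3)] If $z,z'$ are adjacent, then some side of $z$ is at distance at least $L$ from some side of $z'$.
\end{enumerate}
\end{lem}

Property (W1), the triangle inequality and \eqref{eq:bus} imply that for $q\in H_z^\pm$ and $\eta\in N_z^\pm$,
\begin{equation}\label{eq:side}
\vr_z(q,\varphi_z\eta)\ge\tfrac14,\qquad \beta_{\varphi_z\eta}(z,q)-\beta_\eta(z,q)\le24\eps.
\end{equation}

\begin{proof}
Let $M\ge2L+20$ be large. Keep $z\in\Pi_x^0$ if, for every other $z'\in\Pi_x^0$ with $d(z,z')\le M$, the closed $2r_0$-neighborhoods of the poles of $z$ and of $z'$ are disjoint. These neighborhoods are taken in $\vr_z$ and $\vr_{z'}$ respectively. By \eqref{eq:generic} and local finiteness, each $z$ is kept once $r_0$ is small enough. So for small $r_0$ the set $\Pi_x$ is non-empty with positive probability, and hence almost surely. Adjacent marks are more than $M$ apart.

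If $H$ is a tree, let $H_z^+$ be the component of $H\setminus\{z\}$ leading to $\xi_z^+$. All three properties are then immediate. Assume from now on that $H$ is a symmetric space, and fix a mark $z$. For $z'$ adjacent to $z$ put
\[ r(z')=20e^{L-d(z,z')},\qquad \Delta(z')=\{\xi\in B:\vr_z(\xi,z')\le r(z')/2\}. \]
We will divide $B$ into two parts without cutting any $\Delta(z')$.

Call $z'$ \emph{lateral} if $\vr_z(z',\xi_z^\pm)\ge1/8$ for both signs. Suppose that $z'$ is lateral and that $\eta\in N_z^\pm\cap N_{z'}$. By \eqref{eq:conf}, $\vr_{z'}(\eta,\xi_z^\pm)\le128e^{-M}r_0\le r_0$. So $\xi_z^\pm$ lies in the $2r_0$-neighborhood of the poles of $z'$. It follows that the lateral marks form at most two families, each with mutual distances greater than $M$.

A \emph{chain} is a finite sequence of distinct lateral marks in which consecutive sets $\Delta(z')$ intersect. We claim that the union of these sets has $\vr_z$-diameter at most $3r$, where $r$ is the largest $r(z')$ in the chain. A shortest counterexample has diameter at most $4r$. Any two of its members with $r(\cdot)>r/100$ satisfy $\vr_z(z',z'')\le5r$, so
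\[ d(z',z'')=d(z,z')+d(z,z'')+2\log\vr_z(z',z'')\le2L+2\log10^4<M. \]
There are thus at most two such members. The others form at most three shorter chains, each of diameter at most $3r/100$. The total diameter is at most $2r+9r/100$, a contradiction.

Let $B_0=\{\xi\in B:b_z(\xi)>0\}$. Let $B^+$ be the union of $B_0$ and of the sets $\Delta(z')$ in all chains that meet $B_0$, and let $B^-=B\setminus B^+$. By the claim, $B^+$ lies within $60e^{L-M}$ of $B_0$. Let $H_z^+$ be the union of the open rays from $z$ to $B^+$. This gives (W2).

In the ball model of $H$ centered at $z$ we have $\xi_z^-=-\xi_z^+$, and
\[ e^{-2\beta_\xi(z,p)}=\frac{1-2\langle p,\xi\rangle+\Phi(p,\xi)}{1-|p|^2}, \]
where $\langle\cdot,\cdot\rangle$ is the Euclidean inner product and $\Phi$ is even in $\xi$ \cite[\S19]{Mo}. Hence
\begin{equation}\label{eq:sign}
\text{$b_z(p)$ has the sign of $\langle p,\xi_z^+\rangle$.}
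\end{equation}
By uniform continuity, $\pm b_z\ge-\eps$ on $H_z^\pm\cup B^\pm$ when $M$ is large. This gives (W1).

Every $\Delta(z')$ lies in $B^+$ or in $B^-$. For lateral $z'$ this holds by construction. Otherwise $\Delta(z')$ lies within $1/4$ of a pole, where $b_z$ has constant sign and $|b_z|\ge1/2$.

To prove (W3), let $\eta\in N_z\cap N_{z'}$ and $d=d(z,z')>M$. By \eqref{eq:bus} we may assume, after exchanging $z$ and $z'$, that $\vr_{z'}(\eta,z)\le e^{-M/2}$. If $\eta\in N_{z'}^\pm$, put $U=H_{z'}^\mp$. For $q\in U$, \eqref{eq:side} gives $\vr_{z'}(q,z)\ge1/5$, so $\vr_z(q,z')\le5e^{-d}$. Hence every $q'$ within $L$ of $U$ satisfies $\vr_z(q',z')\le5e^{L-d}$. The endpoint $\xi$ of the ray from $z$ through $q'$ satisfies $\vr_z(\xi,q')=e^{-d(z,q')}\le\vr_z(q',z')$, so $\xi\in\Delta(z')$. Thus the $L$-neighborhood of $U$ lies in one side of $z$.
\end{proof}

Say that a mark \emph{cuts} a subset of $H$ if both of its sides meet that subset. By (W3),
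\begin{equation}\label{eq:disjoint}
\text{the marks that cut a set of diameter less than $L$ have disjoint sets $N_z$.}
\end{equation}

\subsection{The twisted action}

Assume also that $r_0\le e^{-2T}/100$. Choose a cube $W$ inside the $r_0$-ball about $\xi^+$ with $\ell(W)\le r_0$. Then choose a cube $O$ of a later generation with
\begin{equation}\label{eq:O}
\overline O\subset W,\qquad \ell(O)^\alpha\le\nu_o(W)^2.
\end{equation}
For a mark $z=g$ put $W_z=g(W\cup\varphi W)$ and $O_z=g(O\cup\varphi O)$. For $d(w,w')<L$ define a Borel involution of $B$ by
\[ c_x(w',w)\eta=\begin{cases}\varphi_z\eta&\text{if $\eta\in O_z$ and $z\in\Pi_x$ cuts $\{w,w'\}$,}\\ \eta&\text{if there is no such mark.}\end{cases} \]
By \eqref{eq:disjoint} this is well defined, and $c_x(w'',w')c_x(w',w)=c_x(w'',w)$ for triples of diameter less than $L$. Since $H$ is simply connected, composing along paths extends $c_x$ to all pairs of points, with the same identity. We also have $c_{gx}(gw',gw)=gc_x(w',w)g^{-1}$. Therefore
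\[ g*(x,\eta)=\bigl(gx,\ g\,c_x(g^{-1}o,o)\eta\bigr) \]
is a Borel action on $X\times B$, the \emph{twisted action}. We usually omit $x$ from the notation.

If $z$ cuts $D(w)$, then \eqref{eq:side} gives
\begin{equation}\label{eq:low}
\vr_z(\eta,v)\ge e^{-2T}/4\qquad(\eta\in N_z,\ v\in D(w)).
\end{equation}
In particular, for such $v$ the function $\eta\mapsto e^{\beta_\eta(z,v)}$ varies by a factor of at most $2$ on each of $N_z^+$ and $N_z^-$.

Let $w'\in D(w)$. The map $c(w',w):(B,\vr_w)\to(B,\vr_{w'})$ is induced by an isometry of $H$ on each of countably many pieces. By \eqref{eq:conf} the logarithm of its derivative at $\eta$ is
\[ \sigma(w,w',\eta)=\beta_\eta(w,w')+J(w,w',\eta). \]
Here $J=\beta_{\varphi_z\eta}(z,w')-\beta_\eta(z,w')$ if $\eta\in O_z$ and $z$ cuts $\{w,w'\}$, and $J=0$ otherwise. By \eqref{eq:low}, $|\sigma|\le C_T$.

\begin{lem}\label{lem:step}
Let $w,w'\in H_0$ with $d(w,w')\le T$. The map $c(w',w)$ is continuous at every point outside $\bigcup_z\partial O_z$. It sends a set of $\vr_w$-diameter at most $r$ into a union of $N_*$ sets of $\vr_{w'}$-diameter at most $r$, where $N_*$ is independent of $x,w,w'$ and $r$.
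\end{lem}

\begin{proof}
Let $z$ cut $\{w,w'\}$ and put $t_z=e^{-d(z,w)}$. By \eqref{eq:conf} and \eqref{eq:low} we have $\vr_w\ge t_z\vr_z$ on $B$ and $\vr_w\le C_Tt_z\vr_z$ on $N_z$. So, in the metric $\vr_w$, the map $\varphi_z$ is $C_T$-Lipschitz on $N_z$ and moves its points by at most $C_Tt_z$. Only finitely many $t_z$ exceed any given positive number, and continuity follows.

Let $A$ have diameter at most $r$. The marks with $t_z\le r$ move points by at most $C_Tr$. If $t_z>r$ and $O_z$ meets $A$, then $W_z$ contains a ball of radius $r\dist(O,W^c)$ centered in $A$. These balls are disjoint, so their number is bounded. The second assertion follows because $B$ is doubling and $\vr_{w'}\le e^T\vr_w$.
\end{proof}

\section{Intermediate factors in rank one}\label{sec:rankone}

\subsection{The main lemma}

\begin{lem}[The main lemma]\label{lem:main}
Let $w'$ be obtained from $w\in H_0$ by one step of the walk. For every bounded Borel function $f$,
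\[ \E\,[f\circ c(w,w')]_{w'}\le C\kappa\,[f]_w. \]
The constant $C$ does not depend on $x,T,\eps,L,r_0,W$ or $O$.
\end{lem}

\begin{proof}
We have $f\circ c(w,w')=f+\sum_z f_z$, where $f_z=(f\circ\varphi_z-f)1_{O_z}$ and the sum is over the marks that cut $\{w,w'\}$. By \eqref{eq:kernel} and the Cauchy--Schwarz inequality, $\E[f]_{w'}\le\kappa[f]_w$. The sets $W_z$ of the marks that cut $D(w)$ are disjoint. So it suffices to show, for each such mark, that
\begin{equation}\label{eq:goal}
\E\bigl(1_{\{z\text{ cuts }\{w,w'\}\}}[f_z]_{w'}\bigr)\le C\kappa[f]_{w,W_z}.
\end{equation}
After a translation the mark is the identity element, so its center is $o$. The two signs play symmetric roles, so assume that $w\in H_z^+$. Put $e_\pm(v)=e^{\alpha\beta_{\xi^\pm}(o,v)}$. By \eqref{eq:side},
\[ e_-(w)\le Ce_+(w),\qquad e_+(w')\le Ce_-(w')\quad\text{if }w'\in H_z^-. \]

We first estimate indicator functions. Let $Q$ be $O$ or one of its descendants, and let $\xi\in Q$. By \eqref{eq:conf} and the triangle inequality,
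\[ \vr_{w'}(\xi,\eta)\ge\tfrac12e^{\beta_\xi(o,w')}\min\{\vr_o(\xi,\eta),\vr_o(\xi,w')\}, \]
and $\vr_o(\xi,w')\ge\ell(Q)$ by \eqref{eq:low}. Using \eqref{eq:thin} and $s<a$ we get
\begin{align*}
[1_Q]_{w'}&\le C\int_Q\dist_{w'}(\xi,Q^c)^{-s}\,d\nu_{w'}\\
&\le Ce_+(w')\int_Q\min\{\dist_o(\xi,Q^c),\ell(Q)\}^{-s}\,d\nu_o\le Ce_+(w')\ell(Q)^\alpha.
\end{align*}
In the same way $[1_{\varphi Q}]_{w'}\le Ce_-(w')\ell(Q)^\alpha$.

Let $h=f\circ\varphi-f$. Write $h_Q$ for its $\nu_o$-mean on a cube $Q$, and $\hat Q$ for the parent of $Q$. By martingale convergence,
\[ h1_O=h_W1_O+\sum_Q(h_Q-h_{\hat Q})1_{Q\cap O} \]
almost everywhere, where $Q$ runs over the descendants of $W$. Each $Q\cap O$ is empty or is the smaller of $Q$ and $O$. Also $f_z=h1_O-(h1_O)\circ\varphi$. Fatou's lemma now gives, for $w'\in H_z^-$,
\[ [f_z]_{w'}\le Ce_-(w')\Bigl(|h_W|\ell(O)^\alpha+\sum_Q|h_Q-h_{\hat Q}|\ell(Q)^\alpha\Bigr). \]
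Since $\vr_o\le1$ we have $|h_W|\le\nu_o(W)^{-2}[f]_{o,W_z}$. By \eqref{eq:O} the first term in parentheses is at most $[f]_{o,W_z}$. The sum is at most
\[ C\sum_Q\ell(Q)^{-\delta-s}\iint_{\hat Q\times\hat Q}|h(\xi)-h(\eta)|\,d\nu_o\,d\nu_o\le C[h]_{o,W}\le C[f]_{o,W_z}, \]
as one sees by summing a geometric series for each pair $(\xi,\eta)$. Thus $[f_z]_{w'}\le Ce_-(w')[f]_{o,W_z}$ whenever $w'\in H_z^-$.

Finally $\E e_-(w')=\kappa e_-(w)$. By \eqref{eq:kernel} and $e_-(w)\le Ce_+(w)$ we have $e_-(w)[f]_{o,W_z}\le C[f]_{w,W_z}$. This proves \eqref{eq:goal}.
\end{proof}

We now fix $T$ so that $C\kappa\le1/2$ in the main lemma.

\subsection{The factor map}

\begin{prop}\label{prop:limit}
Fix $x$ and start the walk at $w$. Almost surely $c(w,w_n)_*\nu_{w_n}$ converges weakly to the point mass at some $u\in B$. For every $\vr_w$-ball $A$ of radius $r$ we have $\Prob(u\in A)\le C_Tr^\alpha$.
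\end{prop}

\begin{proof}
Let $f$ be Lipschitz, so that $[f]_w<\infty$. Put $f_n=f\circ c(w,w_n)$ and $M_n(f)=\int f_n\,d\nu_{w_n}$. The main lemma gives $\E[f_n]_{w_n}\le2^{-n}[f]_w$. Since $\vr\le1$ and $|\sigma|\le C_T$,
\[ \int|f_n-M_n(f)|\,d\nu_{w_n}\le[f_n]_{w_n},\qquad |M_{n+1}(f)-M_n(f)|\le C_T[f_n]_{w_n}. \]
Apply this to a countable set of Lipschitz functions that is dense in $C(B)$. The second inequality shows that the measures converge, and the first shows that the limit is a point mass. Moreover
\begin{equation}\label{eq:rate}
\E|f(u)-M_n(f)|\le C_T2^{-n}[f]_w.
\end{equation}
For the last assertion take $n=0$ and $f=\max\{0,1-\dist(\cdot,A)/r\}$. This function satisfies $\int f\,d\nu_w+[f]_w\le Cr^\alpha$.
\end{proof}

By \eqref{eq:thin}, the complement of the cubes of generation $k$ is covered by $C_kr^{a-\delta}$ balls of radius $r$. Since $\alpha+a-\delta>0$, the point $u$ almost surely avoids this set and its image under any given isometry. In particular it avoids every $\partial O_z$. If $d(w,w')\le T$, Lemma \ref{lem:step} then shows that $c(w',w_n)_*\nu_{w_n}$ converges to the point mass at $c(w',w)u$.

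For fixed $w'$, the existence and the value of this limit are shift-invariant functions of the path. So the limit is the point mass at $u_{x,w'}(w_\infty)$, for a measurable map $u_{x,w'}$ that does not depend on the starting point. Almost everywhere on $B$ we have
\[ u_{x,w'}=c_x(w',w)u_{x,w},\qquad u_{gx,gw}(g\xi)=gu_{x,w}(\xi). \]
The first identity extends to all $w,w'\in H_0$ by composition. Hence
\[ \pi(x,\xi)=(x,u_{x,o}(\xi)) \]
intertwines the usual action with the twisted one. Put $m=\pi_*(\lambda\times\nu_o)$. Then $Y=(X\times B,m)$, with the twisted action, is an intermediate factor, and $m$ is $\mu$-stationary. The conditional measures of $m$ over $X$ have no atoms by Proposition \ref{prop:limit}. Therefore $Y\ne X$.

\subsection{The Lyapunov exponent}

Let $\Omega=X\times G^{\mathbb N}$, with the measure $\lambda\times\mu^{\mathbb N}$. The map $\Theta(x,g_1,g_2,\dots)=(g_1^{-1}x,g_2,\dots)$ preserves this measure, and it is ergodic by Kakutani's random ergodic theorem. Regard $u=u_{x,o}(w_\infty)$ as a function on $\Omega$. Then
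\begin{equation}\label{eq:shift}
u\circ\Theta^n=(g_1\cdots g_n)^{-1}c(w_n,o)u.
\end{equation}
Put $\chi=\E\sigma(o,w_1,u)$.

\begin{prop}\label{prop:drop}
If $\eps$ is small enough and $L$ is large enough, then $\chi<\chi_0$ for all choices of $r_0,W,O$ as above.
\end{prop}

Let $j(w,\eta)$ be the mean of $J(w,w',\eta)$ over one step from $w$. The pair $(g_1^{-1}x,u\circ\Theta)$ has law $m$ and is independent of $g_1$. Also $\sigma(o,w_1,u)=-\sigma(w_1,o,c(w_1,o)u)$. Since $\mu$ is symmetric, we obtain
\begin{equation}\label{eq:chi}
\chi=\chi_0-\bar\jmath,\qquad \bar\jmath=\int j(o,\eta)\,dm(x,\eta).
\end{equation}

To estimate $\bar\jmath$, sample $(x,\eta_0)$ from $m$, run an \emph{independent} walk from $o$, and put $\eta_n=c(w_n,o)\eta_0$. By stationarity $\E j(w_n,\eta_n)=\bar\jmath$ for all $n$.

A mark $z$ is \emph{active} at time $n$ if it cuts $D(w_n)$ and $\eta_n\in O_z$. At most one mark is active at any time. Let $\tau_1$ be the first time at which a mark is active, and call that mark $z_1$. Let $\tau_{k+1}$ be the first time after $\tau_k$ at which a mark $z_{k+1}\ne z_k$ is active. These times may be infinite. We call $[\tau_k,\tau_{k+1})$ the $k$-th \emph{episode}.

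Consider an episode with mark $z$. There are points $\eta^+$ and $\eta^-=\varphi_z\eta^+$ of $O_z$ such that, for $\tau_k\le n\le\tau_{k+1}$, we have $\eta_n=\eta^\pm$ whenever $w_n\in H_z^\pm$. Call the episode \emph{positive} if $\eta^+\in N_z^+$, and \emph{negative} otherwise. Call it \emph{good} if it is positive and $d(w_{\tau_k},z)\le R$, with $R$ as in the next lemma.

\begin{lem}\label{lem:next}
There are $R$ and $\eps_0>0$, independent of $\eps,L,r_0,W,O$, such that the following holds for $\eps\le\eps_0$. Given the past up to time $\tau_k$, the probability that the next episode exists and is negative is at most $p_L=C_Te^{-\delta L}$. The probability that it exists and is not good is at most $p_L+1/4$.
\end{lem}

\begin{proof}
Write $w=w_{\tau_k}$ and $z=z_k$. Call $z'$ a \emph{candidate} if it equals $z_{k+1}$ for some continuation of the path. A candidate is adjacent to $z$. By (W3) it has a side $U(z')$ at distance at least $L$ from a side of $z$. In particular
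\begin{equation}\label{eq:far}
d(w,U(z'))\ge L-T.
\end{equation}
The $T$-neighborhood of $U(z')$ lies in one side of $z$. Let $\eta(z')\in\{\eta^+,\eta^-\}$ be the point attached to that side. Then $\eta(z')\in O_{z'}$. At the first time $n$ at which $D(w_n)$ meets $U(z')$ we have $w_n\notin U(z')$, so $z'$ cuts $D(w_n)$. Hence the episode ends no later than this time, and exactly at this time if $z_{k+1}=z'$.

Distinct candidates $z',z''$ with $\eta(z')=\eta(z'')$ have disjoint sets $U(z'),U(z'')$. Indeed, they are adjacent, and the two sides given by (W3) cannot both contain $w$. If neither contains $w$ we are done. Otherwise the open $L$-neighborhood of $U(z')$, say, lies in $U(z'')$. Then the episode always ends before $D(w_n)$ meets $U(z')$, so $z'$ is not a candidate.

Write $q=w_{\tau_{k+1}}$. We distinguish two kinds of candidates.

\emph{Candidates with $\vr_{z'}(w,\eta(z'))>1/8$.} By \eqref{eq:bus}, (W2) and \eqref{eq:far} we have $\vr_w(z',\eta(z'))\le8e^{T-L}$. Every segment from $z'$ to a point of $U(z')$ stays at distance at least $L-T$ from $w$. So if $z_{k+1}=z'$, then $\vr_w(q,z')\le C_Te^{-L}$. By \eqref{eq:hit}, with conditional probability at least $1/2$ the point $w_\infty$ then lies within $\vr_w$-distance $C_Te^{-L}$ of $\eta^+$ or $\eta^-$. As $w_\infty$ has law $\nu_w$, all these candidates together have probability at most $C_Te^{-\delta L}$.

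\emph{Candidates with $\vr_{z'}(w,\eta(z'))\le1/8$.} Suppose that $\eta(z')\in N_{z'}^\pm$. Then $\pm b_{z'}(w)\ge1/2$, so $U(z')=H_{z'}^\mp$. If $z_{k+1}=z'$, the next episode is therefore positive. It remains to bound the probability that $d(q,z')>R$. On a tree this cannot happen when $R\ge T$, so let $H$ be a symmetric space.

By (W1), $U(z')$ contains all $p\in H$ with $\vr_{z'}(p,\xi_{z'}^\mp)<1/8$. So the corresponding open balls in $B$ are disjoint for candidates with the same $\eta(z')$. Each has $\nu_w$-measure at least $e^{-\delta d(w,z')}/C$. Summing over candidates of the second kind gives
\begin{equation}\label{eq:sum}
\sum_{z'}e^{-\delta d(w,z')}\le C.
\end{equation}
Suppose that $z_{k+1}=z'$ and $d(q,z')>R$. Since $z'$ cuts $D(q)$, property (W1) gives $|b_{z'}(q)|\le\eps+2e^{T-R}$. By \eqref{eq:hit}, with conditional probability at least $1/2$,
\[ |b_{z'}(w_\infty)|\le t:=\eps+C_Te^{-R}. \]
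If $t\le1/4$, then $\vr_{z'}(\cdot,w)\ge1/8$ on $\{|b_{z'}|\le t\}$. This set therefore has $\nu_w$-measure at most $Ce^{-\delta d(w,z')}\psi(t)$, where $\psi(t)=\nu_{z'}\{|b_{z'}|\le t\}$ is the same for all marks. By \eqref{eq:sum} the total probability is at most $C\psi(t)$. By \eqref{eq:sign}, $\psi(t)\to0$ as $t\to0$. Choose $R$ and $\eps_0$ so that $C\psi(t)\le1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drop}]
For an episode with mark $z$ put
\[ F=\tfrac12\bigl(\beta_{\eta^+}(z,\cdot)-\beta_{\eta^-}(z,\cdot)\bigr),\qquad S=\pm F\ \text{ on }H_z^\pm. \]
Then $\mathsf PF=F$. A step from $H_z^\mp$ to a point $w'\in H_z^\pm$ has $J=\pm2F(w')$. It follows that $j(w_n,\eta_n)=(\mathsf PS-S)(w_n)$ throughout the episode.

By \eqref{eq:side}, $S=|F|+\zeta$ in a positive episode and $S=-|F|+\zeta$ in a negative one, where $|\zeta|\le24\eps$. Put $A=\mathsf P|F|-|F|\ge0$. Thus
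\begin{equation}\label{eq:split}
j(w_n,\eta_n)=\pm A(w_n)+(\mathsf P\zeta-\zeta)(w_n),
\end{equation}
with the sign of the episode.

We need two bounds on $A$. For a walk started at any $w$,
\[ \sum_{n<N}\E A(w_n)=\E|F(w_N)|-|F(w)|\le\E\left|\log\frac{\vr_w(w_N,\eta^+)}{\vr_w(w_N,\eta^-)}\right|\le C. \]
For the last inequality, note that the law of $w_N$ is invariant under the stabilizer of $w$, and that $\int|\log\vr_w(p,\xi)|\,d\nu_w(\xi)$ is bounded in $p$.

Next, $F$ takes both signs on $H_0$, so the same sum is positive for large $N$. It increases with $N$ and is continuous in $(w,\eta^+)$. By compactness there are $N_0$ and $c_0>0$ such that it is at least $c_0$ whenever $N=N_0$, $d(w,z)\le R$ and $\vr_z(\eta^+,\xi_z^+)\le1/100$. These constants do not depend on $\eps,L,r_0,W,O$. By \eqref{eq:far} an episode lasts at least $L/T-2$ steps, and we take $L$ so large that this exceeds $N_0$.

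Let $K_N$ be the expected number of episodes that begin before time $N$. By Lemma \ref{lem:next}, the expected number of negative ones is at most $1+p_LK_N$. If $p_L\le1/4$, the expected number of good ones is at least $K_N/2-1$. At most one of them begins after time $N-N_0$.

Sum \eqref{eq:split} over $n<N$ and take expectations, noting that $j=0$ before $\tau_1$. The last term of \eqref{eq:split} may be replaced by $\zeta(w_{n+1})-\zeta(w_n)$, which telescopes within each episode. We get
\[ N\bar\jmath\ge c_0(K_N/2-2)-C(1+p_LK_N)-48\eps K_N. \]
For small $\eps$ and large $L$ the coefficient of $K_N$ is at least $c_0/4$. By \eqref{eq:chi} it remains to show that $K_N$ grows linearly.

Suppose first that almost surely no mark is active at time $0$. Then the twisted and usual actions agree $\mu\times m$-almost everywhere. The law of $u$ is therefore $\mu$-stationary on $B$, so it equals $\nu_o$. Moreover $u=g_1\cdots g_n(u\circ\Theta^n)$, so the conditional law of $u$ given $g_1,\dots,g_n$ is $\nu_{w_n}$. Letting $n\to\infty$ gives $u=w_\infty$ and $m=\lambda\times\nu_o$. But under $\lambda\times\nu_o$ a mark is active with positive probability, because $\Pi_x\ne\emptyset$ and $O$ is open. This is a contradiction.

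Hence there are $R'$ and $p>0$ such that, at each time $n$, with probability $p$ there is an active mark within distance $R'$ of $w_n$. The walk is transient, so the expected time it spends in any ball of radius $R'$ is at most $C_{T,R'}$. Applying this bound to each episode gives $pN\le C_{T,R'}K_N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rankone}}

Fix $\eps$ and $L$ as in Proposition \ref{prop:drop}, and then fix $r_0$ and $W$. For every cube $O$ satisfying \eqref{eq:O} we have an intermediate factor $Y\ne X$.

\subsubsection*{The factor is proper}

Suppose that $Y=X\times B$. Then $(x,u)$ and $(x,w_\infty)$ generate the same $\sigma$-algebra on $\Omega$. Let $Q_k(u)$ be the cube of generation $k$ that contains $u$, and consider the conditional Shannon entropy
\begin{equation}\label{eq:dim}
h(k)=\Ent(Q_k(u)\mid x)\le\delta k\log(1/\omega)+C.
\end{equation}
Choose $\chi'$ with $\max(\chi,0)<\chi'<\chi_0$. Fix $n$, put $i=\lceil\chi'n/\log(1/\omega)\rceil$, and let $\mathcal F$ be generated by $x,g_1,\dots,g_n$.

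The difference $h(k)-\Ent(Q_k(u)\mid\mathcal F)$ is the mutual information of $Q_k(u)$ and $(g_1,\dots,g_n)$ given $x$. By our supposition it converges, as $k\to\infty$, to the mutual information of $w_\infty$ and $(g_1,\dots,g_n)$. Since $\mu$ is symmetric, this limit is
\[ \E\int\log\frac{d\nu_{w_n}}{d\nu_o}\,d\nu_{w_n}=n\delta\chi_0. \]
On the other hand, the invariance of $\lambda$ gives
\[ h(k-i)=\Ent(Q_{k-i}(u\circ\Theta^n)\mid\mathcal F)\le\Ent(Q_k(u)\mid\mathcal F)+E_k, \]
where $E_k=\Ent(Q_{k-i}(u\circ\Theta^n)\mid Q_k(u),\mathcal F)$.

We bound $E_k$ using \eqref{eq:shift}. The map $c(w_n,o)$ is induced by an isometry on each of countably many pieces. Let $\gamma$ be the isometry used at $u$, and let $\sigma_n$ be the logarithm of its derivative there, from $\vr_o$ to $\vr_{w_n}$. Then $\sigma_n$ is a Birkhoff sum of $\sigma(o,w_1,u)$, so $p_n:=\Prob(\sigma_n>\chi'n)\to0$.

Let $\hat\gamma$ be a most likely value of $\gamma$ given $Q_k(u)$ and $\mathcal F$. By martingale convergence, $\Prob(\gamma\ne\hat\gamma)\to0$ as $k\to\infty$. On the event $\{\gamma=\hat\gamma,\ \sigma_n\le\chi'n\}$, formula \eqref{eq:conf} places $u\circ\Theta^n$ in a set of diameter at most $C\omega^{k-i}$ that is determined by $Q_k(u)$ and $\mathcal F$. This set meets at most $C$ cubes of generation $k-i$. Off this event, Lemma \ref{lem:step} leaves at most $CN_*^n$ possible cubes. Hence $\limsup_kE_k\le C+p_nn\log N_*$.

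Combining these estimates with \eqref{eq:dim} gives
\[ n\delta\chi_0-C-p_nn\log N_*\le\liminf_{k\to\infty}\bigl(h(k)-h(k-i)\bigr)\le\delta i\log(1/\omega)\le n\delta\chi'+C. \]
Dividing by $n$ and letting $n\to\infty$ gives $\chi_0\le\chi'$, a contradiction.

\subsubsection*{The factors approximate $X\times B$}

Let $O$ shrink, with all other choices fixed. The sets $W_z$ of the marks that cut $D(w_k)$ are disjoint. So $c(w_k,w_{k+1})$ is the identity outside a set of $\nu_{w_k}$-measure at most $C\nu_o(O)/\nu_o(W)$. For a Lipschitz function $f$ and fixed $n$, it follows that $M_n(f)-\int f\,d\nu_{w_n}\to0$ uniformly.

The bound \eqref{eq:rate} does not depend on $O$, and $\int f\,d\nu_{w_n}\to f(w_\infty)$. Thus $f(u)\to f(w_\infty)$ in $L^1(\Omega)$, and hence in $L^2(\Omega)$. For $f'\in L^\infty(X)$, the function $f'(x)f(\xi)$ is therefore the limit of the functions $f'(x)f(u_{x,o}(\xi))\in L^2(Y)$. Such products span a dense subspace, so the projections converge strongly to the identity. Since every $Y$ is proper, infinitely many of them are distinct. \qed

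\section{The intermediate factor theorem for products}\label{sec:products}

We return to $G=\prod G_i$, and write $B_i=G_i/P_i$ and $B=\prod B_i$. As in \cite[Section 3]{Le}, intermediate factors correspond to measurable fields of von Neumann subalgebras $\mathcal A(x)\subset L^\infty(B)$ with $\mathcal A(gx)=g\mathcal A(x)$. The next proposition is a form of the splitting theorem of Creutz \cite{Cr}. We include a short proof along the lines of \cite{BS,Le}.

\begin{prop}\label{prop:split}
The intermediate factors over $X$ are exactly the fields $\mathcal A(x)=\bigotimes_i\mathcal A_i(x_i)$. Here $x_i$ is the image of $x$ in $X_i$, and $\mathcal A_i$ is an intermediate factor of the $G_i$-map $X_i\times B_i\to X_i$.
\end{prop}

\begin{proof}
Such fields are clearly equivariant. Conversely, let $\mathcal A$ be given and put $\mathcal A_i(x)=\mathcal A(x)\cap L^\infty(B_i)$. Write $G=G_i\times G'$ and $B=B_i\times B'$. The group $G'$ acts trivially on $B_i$, so $\mathcal A_i(x)$ depends only on $x_i$.

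Let $h_n$ be a random walk on $G'$ with Poisson boundary $B'$, and let $\xi'$ be its limit \cite{Fu,BS}. Let $f$ be a bounded section of $\mathcal A$. The function $(b,b')\mapsto f(x,b,h_nb')$ belongs to $\mathcal A(h_n^{-1}x)$. By martingale convergence it tends almost surely to $f(x,\cdot,\xi')\otimes1$ in $L^2(B)$.

Let $E_x$ be the orthogonal projection of $L^2(B)$ onto the closure of $\mathcal A(x)$. The strong topology on projections is separable and metrizable. By Poincar\'e recurrence, $E_{h_n^{-1}x}\to E_x$ almost surely along a subsequence. Hence $f(x,\cdot,\xi')\in\mathcal A_i(x)$ for almost every $(x,\xi')$.

This shows that $\mathcal A(x)\subset\mathcal A_i(x)\otimes L^\infty(B')$ for every $i$. The conditional expectations onto these algebras commute, and their product has range $\bigotimes_i\mathcal A_i(x)$. So $\mathcal A(x)\subset\bigotimes_i\mathcal A_i(x)$, and the reverse inclusion is clear.
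\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only finitely many parabolic subgroups contain $P$, so (1) implies (2).

Each $X_i$ is an ergodic $G_i$-space with an invariant probability measure. If (3) fails, Theorem \ref{thm:rankone} gives infinitely many choices for some $\mathcal A_i$. Then (2) fails by Proposition \ref{prop:split}.

Assume (3). If $G_i$ has rank one, then $\mathcal A_i$ is a $G_i$-invariant subalgebra of $L^\infty(G_i/P_i)$, so it is standard. If $G_i$ has higher rank, then $X_i$ is irreducible, because all proper normal subgroups of $G_i$ are central. So $\mathcal A_i$ is standard by the intermediate factor theorem \cite{NZ,Le}. Proposition \ref{prop:split} now gives (1).
\end{proof}

\section{Stabilizers in the non-Archimedean case}\label{sec:stab}

Over non-Archimedean fields, Proposition \ref{prop:discrete} is due to Gelander and Levit \cite{GL}, apart from some types in characteristic $2$ and $3$. The following argument, which is specific to rank one, has no exceptions.

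Let $\Lambda$ be the stabilizer of a $\lambda$-random point of $X$. Write $\Lambda_A$ for the pointwise stabilizer in $\Lambda$ of a subset $A$ of the tree. Let $I_n$ be the index in $\Lambda_o$ of the pointwise stabilizer of the ball of radius $n$ about $o$.

\subsubsection*{Step 1: $\Lambda\cap P$ is almost surely trivial}

Let $N\le G$ be a closed subgroup with non-compact centralizer. This centralizer is ergodic on $X$ by the Howe--Moore theorem \cite{HM}, so $\Lambda\cap N$ is almost surely constant. It therefore lies in the kernel of the action, which is trivial. Write $P=Z\ltimes U$, where $Z$ centralizes a maximal split torus and $U$ is the unipotent radical. The remark applies to $Z$ and to the center $Z(U)$.

The law of $\Lambda$ is invariant under conjugation. So $\Lambda$ almost surely misses a compact set if some conjugates of that set converge to a compact set which $\Lambda$ almost surely misses. Let $t$ be an element of the split torus that contracts $U$. Conjugation by $t^n$ converges on $P$ to the projection onto $Z$. Hence $\Lambda\cap P\subset U$.

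The commutator is a bilinear map from $U/U'$ to $U'$, where $U'\subset Z(U)$ is the possibly trivial group of the doubled root. The element $t$ acts on $U/U'$ by a scalar. So for $v\in U$, conjugation by $t^{-n}vt^{2n}$ sends $y\in U$ to $[v,y]\,t^nyt^{-n}$. This converges to $[v,y]\in Z(U)$, uniformly on compact sets. Every $y\in U\setminus Z(U)$ has a compact neighborhood on which $[v,\cdot]\ne e$ for some $v$. Hence $\Lambda\cap P$ is trivial.

\subsubsection*{Step 2: $\E\log I_n=o(n)$}

Let $(v_j)_{j\in\mathbb Z}$ be any geodesic with $v_0=o$. By Step 1, the pointwise stabilizer in $\Lambda$ of each of its rays is almost surely trivial. By compactness, $\Lambda_{[v_{j-n},v_j]}$ fixes $v_{j+1}$ for large $n$. The law of $\Lambda$ is invariant under a translation along the geodesic, so $\E\log|\Lambda_{[v_0,v_n]}v_{n+1}|\to0$. Summing gives $\E\log|\Lambda_ov_n|=o(n)$.

Embed the flag variety equivariantly in a projective space that it spans. It is irreducible and $B$ is Zariski dense in it, so $B$ contains a projective frame $\xi_1,\dots,\xi_d$. A projective transformation depends analytically on the image of a frame. So an element fixing $o$ that moves each $\xi_j$ by at most $r$ in the projective metric moves every point by at most $Cr$.

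The projective metric on $B$ is H\"older equivalent to $\vr_o$. Indeed, both may be taken invariant under the stabilizer of $o$, and near its attracting point $t$ contracts both at exponential rates bounded above and below. It follows that an element fixing the first $Cn$ vertices of each ray $[o,\xi_j)$ fixes the ball of radius $n$. The estimate for single rays now gives $\E\log I_n=o(n)$.

\subsubsection*{Step 3: conclusion}

Suppose that $\Lambda$ is not almost surely discrete. By ergodicity it is then almost surely non-discrete. A non-trivial invariant random subgroup of $G$ acts minimally on the tree and fixes no end \cite{DGLL}. So the attracting points of the hyperbolic elements of $\Lambda$ are dense in $B$, and they contain a frame.

Take non-trivial elements $y_n\to e$ of $\Lambda$. After passing to a subsequence, they all move the attracting point of one hyperbolic element $\gamma\in\Lambda$. They fix longer and longer segments of its axis. Conjugating by powers of $\gamma$ and passing to a limit gives $y\in\Lambda$ that fixes a ray of the axis pointwise but not the whole axis.

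The conjugates $\gamma^jy\gamma^{-j}$ show that the pointwise stabilizer of a segment of the axis drops by an index of at least $2$ each time the segment is extended by one period of $\gamma$ towards the attracting point. Thus $\liminf_n\frac1n\log I_n>0$ almost surely. By Fatou's lemma this contradicts Step 2, and Proposition \ref{prop:discrete} follows. \qed

\end{document}
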